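\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor=blue,citecolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\varphi}

\title[Nearly circular domains with rational caustics]{Nearly circular domains with rational caustics near the boundary are ellipses: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

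\begin{document}

\begin{abstract}
We give a short proof that a small perturbation of an ellipse of small positive eccentricity is an ellipse if it has integrable rational caustics of all rotation numbers less than $1/q_0$. Huang, Kaloshin and Sorrentino proved this for $q_0\le5$, and conditionally for larger $q_0$; stronger results were later obtained by Koval and by Huang. The proof given here treats all $q_0$ at once and needs only $C^6$-closeness. Its nonlinear part rests on an exact identity for the square of the support function. Its linear part rests on Koval's idea of Galois conjugation, with the pigeonhole principle in place of a theorem on primitive roots.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{billiard} in a smooth, bounded, strictly convex domain $\Omega\subset\R^2$ is the motion of a point that travels along straight lines and bounces off $\partial\Omega$ with equal angles of incidence and reflection. Each bounce is described by its position and by the angle $\delta\in(0,\pi)$ that the trajectory makes with the positive tangent. The passage from one bounce to the next is the \emph{billiard map}, an area-preserving twist map of an annulus; see \cite{Tab} for background.

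A smooth closed convex curve $\Gamma\subset\Omega$ is a \emph{caustic} if trajectories tangent to it are reflected into trajectories tangent to it. The tangent lines of $\Gamma$, oriented so that $\Gamma$ lies on their left, form an invariant curve on which the billiard map is a circle homeomorphism. Its rotation number is called the rotation number of $\Gamma$. Caustics near the boundary have small rotation numbers.

\subsection{Integrability and the Birkhoff conjecture}
The caustics of an ellipse are the confocal ellipses inside it. The Birkhoff conjecture, first printed in \cite{Po}, asserts that no other table is integrable. We are concerned with the following form of integrability.

\begin{definition}
A caustic is an \emph{integrable rational caustic} if all points of its invariant curve are periodic. For an integer $q_0\ge2$, a domain is \emph{$q_0$-rationally integrable} if every rational number in $(0,1/q_0)$ is the rotation number of an integrable rational caustic.
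\end{definition}

By Poncelet's theorem, every ellipse is $q_0$-rationally integrable for every $q_0\ge 2$; see \cite{CF,Tab}. In the converse direction, Bialy \cite{Bialy} showed that only the disc has its whole phase space foliated by non-contractible invariant curves. Avila, De Simoi and Kaloshin \cite{ADK} proved that $2$-rationally integrable perturbations of ellipses of small eccentricity are ellipses, and Kaloshin and Sorrentino \cite{KS} removed the restriction on the eccentricity. These results use caustics far from the boundary. Huang, Kaloshin and Sorrentino \cite{HKS} proposed the following statement, which does not.

\begin{conjecture}[\cite{HKS}]\label{conj}
Given $q_0$, one can find $e_0\in(0,1)$ and integers $m_0,n_0$ with this property: each ellipse of eccentricity $0<e\le e_0$ has a $C^{n_0}$-neighborhood in which the only $q_0$-rationally integrable domains of class $C^{m_0}$ are ellipses.
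\end{conjecture}

Their main theorems \cite[Theorems 1.1 and 1.2]{HKS} establish this with $m_0=40q_0$ and $n_0=3q_0$, for $q_0=2,3,4,5$, and for $q_0\ge6$ provided that certain matrices are non-degenerate. Koval \cite{Koval} removed the proviso and reached all eccentricities outside a locally finite set. For small eccentricities he combines Galois theory with Heath-Brown's theorem on Artin's primitive root conjecture \cite{HB}. Huang \cite{Huang} recently treated every non-circular ellipse and every interval of rotation numbers, for $C^1$-small perturbations bounded in $C^6$. His proof continues the solutions of the linearized problem to the complex domain and eliminates their monodromy, using a Borel--Volterra equation and Picard--Fuchs identities. For $C^\infty$ tables with a continuous foliation near the boundary, a non-perturbative theorem is given in the preprints \cite{OAI}.

The purpose of this article is to prove the theorems of \cite{HKS} by a short argument, in the following form.

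\begin{theorem}\label{main}
For every integer $q_0\ge2$ there is $e_0\in(0,1)$ such that the following holds. For each ellipse $\cE$ of eccentricity $0<e\le e_0$ there is $\eps=\eps(\cE,q_0)>0$ such that every $q_0$-rationally integrable domain whose boundary is of class $C^6$ and is $C^6$-$\eps$-close to $\cE$ is an ellipse.
\end{theorem}

Closeness means that the boundary has a parametrization within $\eps$, in the $C^6$-norm, of the parametrization of $\cE$ by its eccentric anomaly. This covers the $C^6$-small graphs in elliptic coordinates considered in \cite{HKS}.

\begin{remark}
({\it i}) Since $3q_0\ge6$, Theorem \ref{main} contains both theorems of \cite{HKS}. No non-degeneracy assumption is made, and $\eps$ does not depend on a bound for higher derivatives.

({\it ii}) The statement, including the exponent $6$, also follows from \cite{Huang}; what is new here is the proof. We do not recover the results of \cite{Koval,Huang} for large eccentricities.

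({\it iii}) No result of the papers on rigidity cited above is used. Besides elementary analysis, we need three classical facts: Poncelet's theorem, the Galois group of a cyclotomic field, and Jacobi's Fourier series for the amplitude.
\end{remark}

\section{The strategy of the proof}

We keep the general scheme of \cite{ADK,HKS}: caustics impose linear conditions on the perturbation, up to a quadratic error, and these conditions leave only the five directions tangent to the family of ellipses.

\smallskip
\noindent\textbf{Step 1} (Section \ref{sec:nec}). We describe the billiard by its support function $h$, following Bialy and Mironov \cite{BM}, and take as unknown $v=h^2-h_e^2$, where $h_e$ is the support function of an ellipse. At each bounce, the first integral of the ellipse changes by exactly $-v'\sin2\delta$. Summing over a closed orbit gives the linear conditions together with their error term. These are the Melnikov conditions of \cite{PR}. The identity replaces the perturbation theory of maximal inscribed polygons used in \cite{ADK,HKS}.

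\smallskip
\noindent\textbf{Step 2} (Section \ref{sec:alg}). As $e\to0$, the conditions become a linear system with coefficients in cyclotomic fields. The expansion in $e$ goes back to \cite{HKS}. The closed form of its leading terms, and the idea of using Galois conjugation at a prime denominator to produce more equations, are due to Koval \cite{Koval}. He works with a few numerators, one of which must be a primitive root. We use all the numerators that the hypothesis provides. By the pigeonhole principle they generate the Galois group for \emph{every} large prime.

\smallskip
\noindent\textbf{Step 3} (Section \ref{sec:modes}). The caustics of rotation number $1/q$ control the high Fourier modes, as in \cite{ADK}. Together with Step 2, this solves the linearized problem for small $e>0$.

\smallskip
\noindent\textbf{Step 4} (Section \ref{sec:proof}). Centered ellipses depend linearly on $h^2$, so the approximating ellipse can be chosen by orthogonal projection. A sequence of counterexamples then has a normalized weak limit which contradicts Step 3.

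\smallskip
The hypothesis of Theorem \ref{main} becomes weaker as $q_0$ grows, so \emph{we assume from now on that $q_0\ge4$}. A pair $(p,q)$ of positive integers, not necessarily coprime, is called \emph{admissible} if $p/q<1/q_0$. We write $\T=\R/2\pi\Z$, and we denote by $\|f\|$ the norm in $L^2(\T)$ and by $\hat f(j)$ the $j$-th Fourier coefficient of $f$. The letter $e$ always stands for an eccentricity.

\section{Necessary conditions for the existence of a rational caustic}\label{sec:nec}

In this section the constants $C$, and those implied by $O(\cdot)$, are absolute.

\subsection{Reflections and the support function}
Let $\nu(\psi)=(\cos\psi,\sin\psi)$, and let $h(\psi)=\sup_{x\in\Omega}\langle x,\nu(\psi)\rangle$ be the support function of $\Omega$. The boundary point with outer normal $\nu(\psi)$ is $h\nu+h'\nu'$. Denote by $(\chi,r)$ the line $\{\langle x,\nu(\chi)\rangle=r\}$, oriented by $\nu'(\chi)$. A trajectory that bounces at the point $\psi$ with angle $\delta$ arrives along $(\psi-\delta,r^-)$ and leaves along $(\psi+\delta,r^+)$, where
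\begin{equation}\label{refl}
r^\pm=h(\psi)\cos\delta\pm h'(\psi)\sin\delta .
\end{equation}

Suppose that $\Omega$ has an integrable rational caustic of rotation number $p/q$. The caustic has a tangent line in each direction. Hence, for every $\chi_0\in\R$, there is a trajectory with lines $(\chi_j,r_j)$, $0\le j\le q$, and bounces $(\psi_j,\delta_j)$, $1\le j\le q$, such that
\begin{equation}\label{orbit}
\chi_{j-1}=\psi_j-\delta_j,\quad \chi_j=\psi_j+\delta_j,\quad 0<\delta_j<\tfrac\pi2,\quad (\chi_q,r_q)=(\chi_0+2\pi p,r_0).
\end{equation}
Here $\delta_j<\pi/2$ because $\pi-2\delta_j$ is the angle under which the caustic is seen from the $j$-th bounce.

\subsection{Dynamics in the ellipse}
Let $0\le e\le1/2$ and $b=\sqrt{1-e^2}$. The ellipse $\cE_e=\{(b\cos\f,\sin\f):\f\in\T\}$ has support function $h_e(\psi)=\sqrt{1-e^2\cos^2\psi}$. Since $H=h_e^2$ is a combination of $1$ and $\cos2\psi$, we have
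\[
H(\psi\pm\delta)=H(\psi)\pm H'(\psi)\sin\delta\cos\delta+\tfrac12H''(\psi)\sin^2\delta .
\]
Together with $h_e+h_e''=b^2/h_e^3$, this gives
\begin{equation}\label{joach}
h_e(\psi\pm\delta)^2-\big(h_e(\psi)\cos\delta\pm h_e'(\psi)\sin\delta\big)^2=\Big(\frac{b\sin\delta}{h_e(\psi)}\Big)^2 .
\end{equation}
Thus $h_e(\chi)^2-r^2$ is a first integral of the billiard in $\cE_e$, a form of Joachimsthal's integral.

We derive the classical angle variables (cf.\ \cite{CF}) in this notation. For $0\le\lambda\le3/4$ put
\[
\delta_\lambda(\psi)=\arcsin\frac{\lambda h_e(\psi)}b\in\Big[0,\frac\pi3\Big],\qquad
\Theta_\lambda(\chi)=c_\lambda\int_0^\chi\frac{dt}{\sqrt{h_e(t)^2-\lambda^2}},
\]
where $c_\lambda$ is fixed by $\Theta_\lambda(2\pi)=2\pi$. We have $\delta_\lambda'=(h_e'/h_e)\tan\delta_\lambda$, so \eqref{joach} yields
\[
(\psi\pm\delta_\lambda)'=\frac{h_e\cos\delta_\lambda\pm h_e'\sin\delta_\lambda}{h_e\cos\delta_\lambda}
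=\frac{\sqrt{h_e(\psi\pm\delta_\lambda)^2-\lambda^2}}{h_e\cos\delta_\lambda}.
\]
The sign of the root is correct for $\lambda=0$, hence for all $\lambda$, since the root never vanishes. So the two functions $\Theta_\lambda(\psi\pm\delta_\lambda(\psi))$ have the same derivative, and we can write
\begin{equation}\label{angle}
\Theta_\lambda\big(\psi\pm\delta_\lambda(\psi)\big)=\theta_\lambda(\psi)\pm\pi\omega,\qquad
\theta_\lambda'=\frac{c_\lambda}{h_e\cos\delta_\lambda},
\end{equation}
with a constant $\omega$. Taking $\psi=0$ gives $\theta_\lambda(0)=0$ and $\pi\omega=\Theta_\lambda(\arcsin\lambda)$.

The number $\omega$ is a smooth function of $(\lambda,e)$. It vanishes for $\lambda=0$ and equals $\pi^{-1}\arcsin\lambda$ for $e=0$. Since $\arcsin(3/4)>\pi/4$, there is $e_1\in(0,1/2]$ such that for $e\le e_1$ it has a smooth inverse $\lambda(\omega,e)$, defined for $0\le\omega\le1/4$, with
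\begin{equation}\label{lam}
C^{-1}\omega\le\lambda(\omega,e)\le C\omega,\qquad \lambda(\omega,0)=\sin\pi\omega .
\end{equation}
We assume $e\le e_1$ from now on.

The eccentric anomaly $\f$ and the normal angle $\psi$ of a point of $\cE_e$ are related by $\cos\f=b\cos\psi/h_e$ and $\sin\f=\sin\psi/h_e$. Hence $d\f/d\psi=b/h_e^2$ and $b^2/h_e^2=1-e^2\sin^2\f$. By \eqref{angle},
\[
\frac{d\theta_\lambda}{d\f}=\frac{c_\lambda}{\sqrt{1-\lambda^2-e^2\sin^2\f}} .
\]
Therefore $\theta_\lambda=\vartheta_m(\f)$, where
\begin{equation}\label{mod}
m=\frac{e^2}{1-\lambda^2}\le\frac47,\qquad
\vartheta_m(\f)=\frac{\pi}{2K}\int_0^\f\frac{dt}{\sqrt{1-m\sin^2t}},
\end{equation}
and $K=K(m)$ is fixed by $\vartheta_m(2\pi)=2\pi$. Let $\Phi_m$ be the inverse of $\vartheta_m$. For $f\in L^2(\T)$ and $q\in\Z$ define
\[
I_q(f;m)=\widehat{f\circ\Phi_m}(q)=\frac1{2\pi}\int_0^{2\pi}f(\f)\exp\big(-iq\vartheta_m(\f)\big)\,\vartheta_m'(\f)\,d\f .
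\]
Then $I_q(f;0)=\hat f(q)$. Differentiating under the integral sign, we get
\begin{equation}\label{lip}
|I_q(f;m)-I_q(f;m')|\le C(1+|q|)\,|m-m'|\,\|f\|,\qquad 0\le m,m'\le 4/7 .
\end{equation}
For an admissible pair $(p,q)$ we set
\[
L^e_{p,q}(f)=I_q(f;m),\qquad\text{with } m=\frac{e^2}{1-\lambda(p/q,e)^2}.
\]

\subsection{The quadratic estimate}

\begin{proposition}\label{quad}
Let $(p,q)$ be admissible, and let $\Omega$ have an integrable rational caustic of rotation number $p/q$. Assume that its support function $h$ is of class $C^2$ and that $\|h-h_e\|_{C^1}\le1/2$. Put $v=h^2-h_e^2$, and let $f$ be $v$ expressed in the variable $\f$. Then
\[
|L^e_{p,q}(f)|\le Cq\,\|v\|_{C^1}\|v\|_{C^2}.
\]
\end{proposition}

\begin{proof}
Let $\sigma=\|v\|_{C^1}$. Since $h-h_e=v/(h+h_e)$, we have $\|h-h_e\|_{C^1}\le C\sigma$. Take a trajectory as in \eqref{orbit} and put
\[
\Lambda_j=h_e(\chi_j)^2-r_j^2,\qquad \lambda_j=\frac{b\sin\delta_j}{h_e(\psi_j)} .
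\]
Square \eqref{refl} and compare with \eqref{joach}. This gives
\[
\Lambda_j=\lambda_j^2-w_j-\tfrac12v'(\psi_j)\sin2\delta_j,\qquad
\Lambda_{j-1}=\lambda_j^2-w_j+\tfrac12v'(\psi_j)\sin2\delta_j,
\]
where $w_j=v(\psi_j)\cos^2\delta_j+\big(h'(\psi_j)^2-h_e'(\psi_j)^2\big)\sin^2\delta_j=O(\sigma)$. In particular,
\begin{equation}\label{exact}
\Lambda_j-\Lambda_{j-1}=-v'(\psi_j)\sin2\delta_j,\qquad\text{hence}\qquad
\sum_{j=1}^qv'(\psi_j)\sin2\delta_j=0 .
\end{equation}
Since $\sum\delta_j=\pi p$, we also obtain $\Lambda_j=\Lambda_0+O(p\sigma)$. So any two of the numbers $\lambda_j^2$ differ by $O(p\sigma)$.

Now let $\lambda=\lambda(p/q,e)$. The function $\delta\mapsto\Theta_\lambda(\psi+\delta)-\Theta_\lambda(\psi-\delta)$ is strictly increasing, and it equals $2\pi p/q$ at $\delta=\delta_\lambda(\psi)$. By \eqref{orbit}, its values at the $q$ bounces add up to $2\pi p$. Hence the differences $\delta_j-\delta_\lambda(\psi_j)$ are neither all positive nor all negative. They have the signs of $\lambda_j-\lambda$, because $\delta_j<\pi/2$. Thus $\min\lambda_j\le\lambda\le\max\lambda_j$, and \eqref{lam} gives
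\[
|\lambda_j-\lambda|\le\frac{|\lambda_j^2-\lambda^2|}{\lambda}\le Cq\sigma .
\]
We have $|x-y|\le C|\sin x-\sin y|$ for $x\in[0,\pi/2]$ and $y\in[0,\pi/3]$, so
\begin{equation}\label{close}
\delta_j=\delta_\lambda(\psi_j)+O(q\sigma).
\end{equation}
By \eqref{angle} and \eqref{close}, both $\Theta_\lambda(\chi_j)-\theta_\lambda(\psi_j)$ and $\theta_\lambda(\psi_j)-\Theta_\lambda(\chi_{j-1})$ equal $\pi p/q+O(q\sigma)$. Adding up these increments, we find
\begin{equation}\label{grid}
\theta_\lambda(\psi_j)=t+\frac{2\pi jp}q+O(q^2\sigma),\qquad t=\Theta_\lambda(\chi_0)-\frac{\pi p}q .
\end{equation}

Write $v=V\circ\theta_\lambda$, so that $L^e_{p,q}(f)=\hat V(q)$ and $\|V\|_{C^2}\le C\|v\|_{C^2}$. By \eqref{angle},
\[
v'(\psi)\sin2\delta_\lambda(\psi)=\frac{2c_\lambda\lambda}b\,V'(\theta_\lambda(\psi)).
\]
Insert \eqref{close} into the sum in \eqref{exact} and divide by $\lambda\ge(Cq)^{-1}$. We get $\sum_jV'(\theta_\lambda(\psi_j))=O(q^3\sigma^2)$, and then \eqref{grid} gives
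\[
\sum_{j=1}^qV'\Big(t+\frac{2\pi jp}q\Big)=O\big(q^3\sigma\|v\|_{C^2}\big).
\]
This holds for every $t$, since $\chi_0$ is arbitrary. The $q$-th Fourier coefficient of the left-hand side is $iq^2\hat V(q)$, and the proposition follows.
\end{proof}

\section{The limit system for general $q_0$}\label{sec:alg}

For integers $q$ and $j$, let $B_{q,j}$ be the coefficient of $z^q$ in the Laurent series of $\big(z/(1-z^2)\big)^j$ at the origin. For $j\ge1$ it is a positive integer if $q-j$ is even and non-negative, and it is zero otherwise. Also $B_{q,q}=1$. Given complex numbers $x_3,x_4,\dots$, define the polynomials
\[
P_q(Y)=\sum_{\substack{3\le j\le q\\ j\equiv q\ (\mathrm{mod}\ 2)}}B_{q,j}\,x_j\,Y^{(q-j)/2}.
\]
Consider the following linear system in $x_3,\dots,x_Q$:
\begin{equation}\label{sys}
P_q\Big(\sec^2\frac{\pi p}q\Big)=0\qquad\text{for all admissible $(p,q)$ with $q\le Q$.}
\end{equation}

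\begin{proposition}\label{alg}
There is $Q>q_0$ for which \eqref{sys} has only the zero solution.
\end{proposition}

We use the following standard fact \cite[Chapter 2]{Wash}. Let $\zeta_k=\exp(2\pi i/k)$ and $F=\Q(\zeta_M)$, and let $\ell$ be a prime not dividing $M$. Then the Galois group of $F(\zeta_\ell)$ over $F$ is $(\Z/\ell\Z)^\times$, with $a$ acting by $\tau_a(\zeta_\ell)=\zeta_\ell^a$. Note also that
\begin{equation}\label{sec}
\sec^2\frac{\pi p}q=\frac4{2+\zeta_q^p+\zeta_q^{-p}}.
\end{equation}

\begin{proof}
Let $W_Q$ be the space of solutions of \eqref{sys}. For $j>q_0$, the equation for the pair $(1,j)$ expresses $x_j$ through the earlier unknowns of the same parity. Hence the restriction maps $W_{Q+1}\to W_Q$ are injective for $Q\ge q_0$. The dimensions eventually stop decreasing, so there is $Q_0>q_0$ such that these maps are bijective for $Q\ge Q_0$. Suppose that $W_{Q_0}\ne\{0\}$.

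Fix a prime $\ell>\max(Q_0,q_0^2)$. Let $F=\Q(\zeta_M)$, where $M$ is the product of the positive integers less than $2\ell$ and different from $\ell$. By \eqref{sec}, the equations defining $W_{\ell-1}$ have coefficients in $F$. So $W_{\ell-1}$ contains a vector with coordinates in $F$, one of which, say $x_k$, is not zero. Extend it to an element of $W_{2\ell}$. Put $q=\ell$ if $k$ is odd, and $q=2\ell$ if $k$ is even. Then $P_q\ne0$, and
\[
P_q=x_q+R\qquad\text{with } R\in F[Y].
\]
Indeed, when $q=2\ell$, the unknowns $x_j$ with $j$ even and $\ell<j<2\ell$ are computed successively from the equations $(1,j)$, whose coefficients lie in $F$.

\emph{We claim that $x_q\in F$.} Let $y_s=\sec^2(\pi s/\ell)$, so that $\tau_a(y_1)=y_a$. For every integer $s$ with $1\le s<\ell/q_0$, the pair $(sq/\ell,q)$ is admissible, and hence $x_q=-R(y_s)$. Therefore $x_q=-R(y_1)$ belongs to $F(\zeta_\ell)$, and its stabilizer in $(\Z/\ell\Z)^\times$ contains $-1$ and all these $s$. Now take any $a\in(\Z/\ell\Z)^\times$. Two of the $q_0+1$ points $0,a,\dots,q_0a$ of the circle $\R/\ell\Z$ are within $\ell/(q_0+1)$ of each other. Thus
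\[
ta\equiv\pm s\pmod\ell\qquad\text{for some }\ 1\le t\le q_0,\quad 1\le s<\ell/q_0 .
\]
(This is the argument of Thue's lemma.) Since $q_0<\ell/q_0$, both $t$ and $\pm s$ lie in the stabilizer, and so does $a$. This proves the claim.

Thus $P_q\in F[Y]$, and the $\tau_a$ permute its roots in $F(\zeta_\ell)$. From the root $y_1$ we obtain all the roots $y_a$. If $q=2\ell$, there is also the root $\sec^2(\pi/q)$. For odd $p<\ell$ the number $-\zeta_{2\ell}^p$ is a primitive $\ell$-th root of unity, so by \eqref{sec} the numbers $\sec^2(\pi p/q)$ with $p<\ell$ odd are conjugate to this root. In both cases $P_q$ vanishes at $\sec^2(\pi p/q)$ for \emph{all} $1\le p<q/2$. These are $\lfloor(q-1)/2\rfloor$ distinct points, whereas $\deg P_q\le\lfloor(q-3)/2\rfloor$. Hence $P_q=0$, a contradiction. So $Q=Q_0$ has the required property.
\end{proof}

\section{Deformed Fourier modes and the linearized problem}\label{sec:modes}

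Fix $Q=Q(q_0)$ as in Proposition \ref{alg}. In this section constants may depend on $Q$. We begin with a version of the basis property of the deformed Fourier modes of \cite{ADK}. The variable $\vartheta_{e^2}$ used in it is the Lazutkin coordinate of $\cE_e$.

\begin{lemma}\label{frame}
There is $e_2\in(0,e_1]$ such that, for $e\le e_2$, real $f\in L^2(\T)$ and $Q\le N\le\infty$,
\[
\|f\|^2\le C\Big(\sum_{|j|\le Q}|\hat f(j)|^2+\sum_{Q<q\le N}|L^e_{1,q}(f)|^2+\sum_{q>N}|I_q(f;e^2)|^2\Big).
\]
\end{lemma}

\begin{proof}
Parseval's identity for $f\circ\Phi_{e^2}$ gives $\|f\|^2\le C\sum_{q\in\Z}|I_q(f;e^2)|^2$, and the terms with indices $\pm q$ are equal. By \eqref{lam}, the value of $m$ that defines $L^e_{1,q}$ is $e^2+O(e^2/q^2)$. So \eqref{lip} yields
\begin{align*}
|I_j(f;e^2)-\hat f(j)|&\le Ce^2\|f\|&&(|j|\le Q),\\
|I_q(f;e^2)-L^e_{1,q}(f)|&\le Ce^2\|f\|/q&&(q>Q).
\end{align*}
The squares of these errors add up to at most $Ce^4\|f\|^2$. For small $e$ this is absorbed in the left-hand side.
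\end{proof}

Let $\cN_e$ be the space of real $f\in L^2(\T)$ such that $L^e_{p,q}(f)=0$ for all admissible $(p,q)$.

\begin{proposition}\label{linear}
There is $e_3\in(0,e_2]$ such that, for $0<e\le e_3$, the space $\cN_e$ is spanned by the five functions
\begin{equation}\label{five}
1,\quad\cos2\psi,\quad\sin2\psi,\quad h_e(\psi)\cos\psi,\quad h_e(\psi)\sin\psi,
\end{equation}
expressed in the variable $\f$.
\end{proposition}

\begin{proof}
By Lemma \ref{motions}, these functions are linearly independent elements of $\cN_e$. So it suffices to show that $\dim\cN_e\le5$ for small $e>0$. If this fails, then along a sequence $e\to0^+$ there are non-zero $f=f^{(e)}\in\cN_e$ with $\hat f(j)=0$ for $|j|\le2$.

Write $f=f_0+f_1$, where $f_0$ consists of the modes $3\le|j|\le Q$. Lemma \ref{frame} with $N=\infty$ shows that $f_0\ne0$. Put $\rho=e/4$ and normalize $f$ so that
\[
\max_{3\le j\le Q}\rho^{-j}|\hat f(j)|=1 .
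\]
Along a subsequence, $\rho^{-j}\hat f(j)\to x_j$ for $3\le j\le Q$, where $(x_3,\dots,x_Q)\ne0$. For $j<0$ we have $\rho^{-j}\hat f(j)\to0$, because $|\hat f(j)|=|\hat f(-j)|$.

Let $(p,q)$ be admissible, let $m$ be the value that defines $L^e_{p,q}$, and let $\kappa=m/16+O(m^2)$ be the corresponding nome. In the notation of Lemma \ref{expansion},
\begin{equation}\label{scaled}
\rho^{-q}L^e_{p,q}(f_0)=\sum_{3\le|j|\le Q}\rho^{-j}\hat f(j)\,\Big(\frac{\sqrt\kappa}\rho\Big)^{q-j}B_{q,j}(m).
\end{equation}
By \eqref{lam} and \eqref{mod}, $\sqrt\kappa/\rho\to\sec(\pi p/q)$ as $e\to0$. Moreover, since $\lambda\le3/4$, for small $e$ we have $\sqrt\kappa/\rho\le2$ for all admissible pairs. Thus \eqref{scaled} and Lemma \ref{expansion} give
\begin{align}
\rho^{-q}L^e_{p,q}(f_0)&\longrightarrow P_q\Big(\sec^2\frac{\pi p}q\Big)&&(q\le Q),\label{low}\\
|L^e_{1,q}(f_0)|&\le C(4\rho)^q&&(q>Q).\label{high}
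\end{align}
Since $f\in\cN_e$, we have $L^e_{p,q}(f_1)=-L^e_{p,q}(f_0)$. Apply Lemma \ref{frame} to $f_1$, with $N=\infty$, and use \eqref{high}:
\[
\|f_1\|^2\le C\sum_{q>Q}(4\rho)^{2q}\le C\rho^{2Q+2}.
\]
It follows that $|L^e_{p,q}(f_0)|\le C\|f_1\|=o(\rho^q)$ for $q\le Q$. By \eqref{low}, the non-zero vector $(x_3,\dots,x_Q)$ solves \eqref{sys}. This contradicts Proposition \ref{alg}.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We prove Theorem \ref{main} with $e_0=e_3/2$. After a similarity, $\cE=\cE_e$ with $0<e\le e_0$. If the theorem fails for $\cE_e$, there are $q_0$-rationally integrable domains $\Omega_n$, none of them an ellipse, whose boundaries converge to $\cE_e$ in $C^6$. All statements below refer to large $n$, and constants do not depend on $n$.

The curvature of $\partial\Omega_n$ is positive, and its parametrization $\gamma_n$ by the normal angle converges in $C^5$. So the support function $g_n=\langle\gamma_n,\nu\rangle$ and its derivative $g_n'=\langle\gamma_n,\nu'\rangle$ both converge in $C^5$. That is, $g_n\to h_e$ in $C^6$.

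\smallskip
\noindent\textbf{Step 1: the approximating ellipse.}
Translate $\Omega_n$ so that $g_n$ is orthogonal to $\cos\psi$ and $\sin\psi$ in $L^2(d\psi)$. Then rotate and rescale it so that the orthogonal projection of $g_n^2$ onto the span of $1,\cos2\psi,\sin2\psi$ has the form $1-\epsilon_n^2\cos^2\psi=h_{\epsilon_n}^2$. Since $e>0$, we can choose these similarities tending to the identity, with $\epsilon_n\to e$. Then
\[
v_n=g_n^2-h_{\epsilon_n}^2\longrightarrow0\quad\text{in }C^6,
\]
and $v_n\ne0$ because $\Omega_n$ is not an ellipse. Note that $v_n/(g_n+h_{\epsilon_n})=g_n-h_{\epsilon_n}$ and that $h_{\epsilon_n}$ is $\pi$-periodic. So, in $L^2(d\psi)$, the function $v_n$ is orthogonal to
\begin{equation}\label{orth}
1,\quad\cos2\psi,\quad\sin2\psi,\quad\frac{\cos\psi}{g_n+h_{\epsilon_n}},\quad\frac{\sin\psi}{g_n+h_{\epsilon_n}}.
\end{equation}
Let $f_n$ be $v_n$ expressed in the eccentric anomaly of $\cE_{\epsilon_n}$. Put $\eta_n=\|f_n\|$, so that $0<\eta_n\to0$ and $\|v_n\|\le C\eta_n$.

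\smallskip
\noindent\textbf{Step 2: a non-zero limit.}
Split the Fourier series of $v_n$ at the frequency $J=\eta_n^{-1/6}$ and apply the Cauchy--Schwarz inequality to each part. For $k=1,2$ we get
\[
\|v_n\|_{C^k}\le C\big(J^{k+1/2}\|v_n\|+J^{k-11/2}\|v_n^{(6)}\|\big)\le C\eta_n^{(11-2k)/12}.
\]
Since $\frac9{12}+\frac7{12}=\frac43$, Proposition \ref{quad} gives
\begin{equation}\label{small}
|L^{\epsilon_n}_{p,q}(f_n)|\le Cq\,\eta_n^{4/3}\qquad\text{for all admissible }(p,q).
\end{equation}
Now apply Lemma \ref{frame} with $N=\lfloor\eta_n^{-1/5}\rfloor$. By \eqref{small}, its second sum is at most $CN^3\eta_n^{8/3}\le C\eta_n^{31/15}$. The functions $f_n\circ\Phi_{\epsilon_n^2}$ are bounded in $C^6$, so its third sum is at most $CN^{-12}\le C\eta_n^{12/5}$. Both bounds are $o(\eta_n^2)$, and therefore
\[
\eta_n^2\le C\sum_{|j|\le Q}|\hat f_n(j)|^2 .
\]
Hence a subsequence of $f_n/\eta_n$ converges weakly in $L^2(\T)$ to a function $f\ne0$.

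\smallskip
\noindent\textbf{Step 3: the contradiction.}
By \eqref{lip}, for each admissible pair the functionals $L^{\epsilon_n}_{p,q}$ converge in norm to $L^e_{p,q}$. Dividing \eqref{small} by $\eta_n$ and passing to the limit, we see that $f\in\cN_e$. By Proposition \ref{linear}, as a function of $\psi$ it has the form $u_0+h_eu_1$. Here $u_0$ is a combination of $1,\cos2\psi,\sin2\psi$, and $u_1$ is a combination of $\cos\psi,\sin\psi$.

In the variable $\f$, the functions \eqref{orth} and the Jacobians $d\psi/d\f$ converge uniformly. So the orthogonality relations pass to the weak limit, and $u_0+h_eu_1$ is orthogonal to $u_0$ and to $u_1/h_e$. The mixed terms in these two scalar products change sign under $\psi\mapsto\psi+\pi$, so they integrate to zero. What remains is
\[
\int_0^{2\pi}u_0^2\,d\psi=\int_0^{2\pi}u_1^2\,d\psi=0 .
\]
Thus $f=0$. This contradiction proves Theorem \ref{main}. \qed

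\appendix

\section{Elliptic motions}

\begin{lemma}\label{motions}
For $e\le e_1$, the functions \eqref{five}, expressed in the variable $\f$, are linearly independent and belong to $\cN_e$.
\end{lemma}

\begin{proof}
The first three are $\pi$-periodic and the last two change sign under $\psi\mapsto\psi+\pi$, so independence is clear. Let $s$ be small. If $u$ is one of the first three functions, then $h_e^2+su$ is a positive definite quadratic form in $\nu(\psi)$, so its square root is the support function of an ellipse. The functions $h_e+\frac s2\cos\psi$ and $h_e+\frac s2\sin\psi$ are support functions of translates of $\cE_e$. Thus, for each function $u$ in \eqref{five}, there are ellipses with $v=su+O(s^2)$ in $C^2$. Ellipses are $q_0$-rationally integrable, so Proposition \ref{quad} gives $sL^e_{p,q}(u)=O(s^2)$ for each admissible pair. Hence $L^e_{p,q}(u)=0$.
\end{proof}

\section{Expansion for small eccentricity}

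By \eqref{mod}, $\Phi_m(\theta)=\operatorname{am}(2K\theta/\pi)$, where $\operatorname{am}$ is Jacobi's amplitude with parameter $m$ (the square of the modulus). Let $\kappa\in(0,1)$ be the nome. We use the classical formulae \cite[\S22.16(i) and \S19.5]{DLMF}
\begin{equation}\label{jacobi}
\Phi_m(\theta)=\theta+2\sum_{n\ge1}\frac{\kappa^n\sin2n\theta}{n(1+\kappa^{2n})},\qquad \kappa=\frac m{16}+O(m^2).
\end{equation}
The limits in the next lemma are the leading coefficients found in \cite{Koval}.

\begin{lemma}\label{expansion}
For $q\ge1$ and $j\in\Z$, let $B_{q,j}(m)=\kappa^{(j-q)/2}I_q\big(\exp(ij\,\cdot);m\big)$. Then $B_{q,j}(m)\to B_{q,j}$ as $m\to0^+$. If $\kappa\le1/4$, then $|B_{q,j}(m)|\le C_j2^q$, with $C_j$ depending only on $j$.
\end{lemma}

\begin{proof}
Put $z=\sqrt\kappa\exp(i\theta)$. By \eqref{jacobi}, $\sqrt\kappa\exp(i\Phi_m(\theta))=G_\kappa(z)$, where
\[
G_\kappa(z)=z\exp\sum_{n\ge1}\frac{z^{2n}-(\kappa/z)^{2n}}{n(1+\kappa^{2n})}
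\]
is holomorphic and has no zeros in the annulus $\kappa<|z|<1$. Moving the contour from $|z|=\sqrt\kappa$ to $|z|=1/2$, we obtain
\[
B_{q,j}(m)=\frac1{2\pi i}\oint_{|z|=1/2}G_\kappa(z)^j\,\frac{dz}{z^{q+1}} .
\]
On this circle the series in the exponent is bounded uniformly for $\kappa\le1/4$, and $G_\kappa(z)\to z/(1-z^2)$ uniformly as $\kappa\to0$. Both assertions follow.
\end{proof}

\end{document}
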